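\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsfonts,amsthm,amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\begin{document}

\title[Subshifts and the boundary of a basin of attraction]{Subshifts of finite type and the boundary of a basin of attraction for a model of the secant map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the plane homeomorphisms $T_d$, $d\ge3$ odd, which model the secant map near a critical three-cycle. Fontich, Garijo and Jarque found a chaotic subset of the boundary of the basin of attraction of the origin. We describe the whole boundary for every odd $d\neq7$. It is the stable set of a hyperbolic Cantor set on which $T_d$ is conjugate to an explicit subshift of finite type, together with the stable set of a parabolic four-cycle when $d=5$. It has zero area, and every orbit outside it tends to the origin or to infinity. The topological entropy is exactly $\log2$ for all $d\ge9$. Finally, for all odd $d\ge3$, including $d=7$, we prove that the boundary is the closure of the stable manifold of the two-cycle if and only if $d\ne5$.
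\end{abstract}

\maketitle

\section{Introduction}

A transversal homoclinic point forces chaotic dynamics, but it only gives information about orbits that stay close to one homoclinic orbit. It does not tell us which periods occur, how large the entropy is, or whether there are attractors that we have not noticed. To answer such questions one needs a symbolic model for \emph{all} the recurrent orbits. For a concrete map of the plane this is rarely available. One has to prove that no recurrent orbit passes through the regions where the map folds, and the map may have no small or large parameter to help.

In this paper we carry out this program for the family
\begin{equation}\label{eq:T}
T_d(x,y)=\bigl(y-(x+y)^d,\ y-2(x+y)^d\bigr),\qquad d\ge3\ \text{odd}.
\end{equation}
It was introduced in \cite{FGJ24a} as a truncation of the third iterate of the secant map near the critical three-cycle studied in \cite{BF18,GJ19}. The map $T_d$ is a homeomorphism of $\R^2$, and a local diffeomorphism away from the line $\{x+y=0\}$. It fixes the origin and has a hyperbolic two-cycle $\{p_0,p_1\}=\{(0,1),(0,-1)\}$, whose stable manifold we denote by $W^s$. We write
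\[
\A=\{z\mid T_d^n(z)\to0\},\qquad \E=\{z\mid T_d^n(z)\to\infty\},\qquad W^s(X)=\{z\mid \operatorname{dist}(T_d^n(z),X)\to0\},
\]
where the limits are taken as $n\to+\infty$ and $X$ is a compact invariant set. The following theorem of Fontich, Garijo and Jarque contains, as far as we know, all that has been proved about $\partial\A$.

\begin{theorem}\label{thm:FGJ}
Let $d\ge3$ be odd.
\begin{itemize}
\item[(a)] \cite{FGJ24a} The basin $\A$ is open, simply connected and unbounded, and $W^s\subset\partial\A$.
\item[(b)] \cite{FGJ24b} The two-cycle has transversal homoclinic points. For each $N\ge2$, the boundary $\partial\A$ contains a Cantor set on which a return map of $T_d^2$ is conjugate to the full shift on $N$ symbols.
\end{itemize}
\end{theorem}

Theorem C of \cite{FGJ24b} is worded for $T_d^2$ itself. Its proof gives the return map, and this is how it must be read, since $T_d^2$ has only two fixed points in $\partial\A$. The return times are not explicit, so (b) gives no numerical bound for the entropy, and it says nothing about the rest of $\partial\A$. Our proofs use part (a) but not part (b).

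We first replace (b) with an explicit model for $T_d$ itself. Let $m_S,m_M$ be given by the following table, and let $\lambda_d$ be the positive root of $\lambda^{-1}+\lambda^{-m_S}+\lambda^{-m_M}=1$.
\[
\begin{array}{c|cccc}
d&3&5&7&\ge9\\ \hline
(m_S,m_M)&(4,4)&(3,3)&(2,3)&(2,2)\\
\lambda_d&\approx1.5437&\approx1.6956&\approx1.8393&2
\end{array}
\]
A sequence $(\ell_n)_{n\in\Z}$ of letters $L,S,M$ is \emph{admissible} if every $S$ is followed by at least $m_S-1$ letters $L$ and every $M$ by at least $m_M-1$ letters $L$. Let $\Sigma_d$ be the set of sequences $(\ell_n,\varepsilon_n)_{n\in\Z}$ such that $(\ell_n)$ is admissible, $\varepsilon_n=\pm1$, and $\varepsilon_{n+1}=-\varepsilon_n$ exactly when $\ell_n=L$. This is a subshift of finite type with entropy $\log\lambda_d$.

\begin{thmA}
For every odd $d\ge3$, the boundary $\partial\A$ contains a locally maximal hyperbolic Cantor set $\Lambda_d\supset\{p_0,p_1\}$ on which $T_d$ is conjugate to the shift on $\Sigma_d$.
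\end{thmA}

Our main result says that, if $d\ne7$, this set accounts for all the chaotic dynamics. For $d=5$ there is one further periodic orbit. It is a four-cycle $Q$, with both multipliers equal to $1$, along which $x+y$ takes the values
\begin{equation}\label{eq:Q}
a_*,\ b_*,\ -a_*,\ -b_*,\qquad\text{where}\quad a_*=(5g^2)^{-1/4},\quad b_*=ga_*,\quad g=\tfrac12(1+\sqrt5).
\end{equation}
For $d\ne5$ we put $Q=W^s(Q)=\emptyset$.

\begin{thmB}
Let $d\ge3$ be odd, $d\ne7$.
\begin{itemize}
\item[(a)] The plane is the disjoint union of $\A$, $\E$ and $\partial\A$, and $\partial\A=W^s(\Lambda_d)\cup W^s(Q)$.
\item[(b)] The set $\partial\A$ has zero Lebesgue measure.
\item[(c)] Every recurrent point belongs to $\{0\}\cup\Lambda_d\cup Q$. The topological entropy of $T_d$ on the compact set of points with bounded full orbit is $\log\lambda_d$. In particular, it is $\log2$ for all $d\ge9$.
\end{itemize}
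\end{thmB}

As a consequence we find all the periods in $\partial\A$ (Corollary \ref{cor:periods}). For $d=7$ we do not obtain a complete symbolic description. This degree does behave differently: there are periodic orbits in addition to the origin and those of $\Lambda_7$, and yet some itineraries allowed for $d\ge9$ do not occur (Proposition \ref{prop:seven}). Nevertheless, we can decide for every degree whether the inclusion in Theorem \ref{thm:FGJ}(a) determines the boundary.

\begin{thmC}
Let $d\ge3$ be odd. Then $\partial\A=\ol{W^s}$ if and only if $d\ne5$. For $d=5$, the boundary is the disjoint union of $\ol{W^s}=W^s(\Lambda_5)$ and $W^s(Q)$.
\end{thmC}

The model for results of this kind is the theorem of Devaney and Nitecki \cite{DN79} on the H\'enon horseshoe. Parameters for which the H\'enon map is described by a proper subshift were studied in \cite{DMS91,SDM99} and, with computer assistance, in \cite{Ara07}. We borrow from the theory of the anti-integrable limit \cite{AA90,SDM99} the idea of finding an orbit with a given itinerary as a fixed point in a space of sequences. The use of accessible boundary points in Theorem C is inspired by \cite{AY92,NY96}. Our proofs need no computer: each numerical inequality can be checked with a pocket calculator.

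The paper has four further sections. In Section \ref{sec:prelim} we turn $T_d$ into a scalar recurrence and describe the signs of its bounded solutions. Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C} contain the proofs of Theorems A, B and C, respectively.

\section{Preliminaries}\label{sec:prelim}

Given $z\in\R^2$, write $T_d^n(z)=(x_n,y_n)$ and $s_n=x_n+y_n$. Then $s_{n+1}=2y_n-3s_n^d$ and $y_{n+1}=y_n-2s_n^d$. Hence $(s_0,s_1)$ are global polynomial coordinates, and the orbits of $T_d$ correspond to the solutions of
\begin{equation}\label{eq:rec}
s_{n+1}+G(s_n)+s_{n-1}^d=0,\qquad G(t):=3t^d-t.
\end{equation}
The two-cycle is $s_n=\pm(-1)^n$, and $T_d$ commutes with $z\mapsto-z$. We put $\kappa(t)=dt^{d-1}$ and define $0<a_-<a_+<\bar a<1$ by
\[
\kappa(a_-)=\tfrac13,\qquad\kappa(a_+)=\tfrac34,\qquad G(\bar a)=\tfrac13 .
\]
Note that $\bar a^{\,d}=\frac13(\bar a+\frac13)<\frac49$. The function $G$ is convex on $[0,\infty)$, negative on $(0,3^{-1/(d-1)})$ and increasing on $[a_-,\infty)$. Whenever we deduce a decimal bound for $t\ge0$ from a bound for $G(t)$, the deduction is checked by evaluating $G$ at that decimal. We also use that
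\begin{equation}\label{eq:max}
\max_{t\ge0}\,(\alpha t-\beta t^d)=\frac{d-1}{d}\,\alpha\Bigl(\frac{\alpha}{d\beta}\Bigr)^{1/(d-1)},\qquad\alpha,\beta>0 .
\end{equation}

Let $\B$ be the set of points whose full orbit is bounded.

\begin{lemma}\label{lem:bounded}
The following statements hold.
\begin{itemize}
\item[(a)] The set $\E$ is open. If $z\notin\E$, then $|s_n|\le\max\{1,|s_0|\}$ for all $n\ge0$.
\item[(b)] We have $\B=\{z\mid |s_n|\le1\text{ for all }n\in\Z\}$. In particular, $\B$ is compact.
\item[(c)] If $z\in\B$ and $s_n=0$, then $|s_{n+1}|<2/3$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|s_n|>\max\{1,|s_{n-1}|\}$, then $|s_{n+1}|-|s_n|>2(|s_n|^d-|s_n|)>0$, and by induction $|s_j|\to\infty$. So $z\in\E$ if and only if this open condition holds for some $n\ge1$, which gives (a). If $R=\sup_{n\in\Z}|s_n|$ is finite and $R>1$, then \eqref{eq:rec} gives $G(R)\le R+R^d$, which is absurd. This proves (b). In (c), put $t=|s_{n-1}|$. Then $G(t)\le|s_{n-2}|^d\le1$, so $t<1$ and $3|s_{n+1}|=3t^d\le1+t<2$.
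\end{proof}

\begin{lemma}\label{lem:trap}
A point belongs to $\A$ if, for some $n$, one of the following conditions holds.
\begin{itemize}
\item[(a)] $|s_n|\le2/3$ and $|s_{n+1}|\le2/3$.
\item[(b)] The numbers $s_n,s_{n+1},s_{n+2}$ are all non-negative or all non-positive.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that $|G(v)|+\alpha^d<\alpha$ whenever $0<v\le\alpha\le2/3$. If $G(v)\ge0$, the left side is at most $4\alpha^d-\alpha<\alpha$. If $G(v)<0$, then $|G(v)|<v-v^d\le\alpha-\alpha^d$, provided that $t-t^d$ increases on $[0,\alpha]$. The only exception is $d=3$, $\alpha>3^{-1/2}$, and there $|G(v)|\le\frac29<\frac{10}{27}\le\alpha-\alpha^3$. This proves the claim. So, under (a), the sequence $\max\{|s_j|,|s_{j+1}|\}$, $j\ge n$, is non-increasing. Its limit is $0$, because otherwise it would decrease strictly after two steps along the orbit of an accumulation point.

For (b) we may assume that the three numbers are non-negative. If all later terms are non-negative, then $s_{j+1}\le s_j-3s_j^d$ and $s_j\to0$. Otherwise we may assume that $s_{n+3}<0$. Put $a=s_{n+1}$ and $b=s_{n+2}$. From $0\le b\le a-3a^d$ we get $G(b)\le0$ and $3b^d\le3a^d\le1-b$. Hence $0<-s_{n+3}=G(b)+a^d\le\frac13$, and $b<3b^d+a^d\le\frac43(1-b)$. So $b<4/7$ and (a) applies.
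\end{proof}

We are interested in the compact invariant set
\[
\K:=\B\setminus\A .
\]
Let $z\in\K$. By the two lemmas, no $s_n$ vanishes, and the set $J=\{n\mid s_ns_{n+1}>0\}$ contains no two consecutive integers. We call the elements of $J$ \emph{defects}, and the difference between two successive defects a \emph{gap}. An index $n\notin J$ is an \emph{exit} if $n-1\in J$, and is \emph{regular} otherwise. Put $r_n=|s_n|$ and
\[
w_n=-r_n^d\quad(n\in J),\qquad w_n=r_n^d\quad(n\notin J).
\]
Then \eqref{eq:rec} becomes
\begin{align}
G(r_n)&=r_{n+1}+w_{n-1},&&n\notin J,\label{eq:L}\\
\Phi_n:=r_{n-1}^d-G(r_n)-r_{n+1}&=0,&&n\in J.\label{eq:D}
\end{align}
In particular, $r_n>3^{-1/(d-1)}$ at every regular index.

\begin{lemma}\label{lem:apriori}
Let $z\in\K$. Then $r_n>2/3$ for $n\notin J$, and $r_n<\bar a$ for $n\in J$. If $d\ge7$, then $r_n^{d-1}>0.3$ for $n\notin J$.
\end{lemma}

\begin{proof}
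Let $n\in J$ and $(a,b,c)=(r_n,r_{n+1},r_{n+2})$. By \eqref{eq:D}, $3a^d\le2-b$. If $b\le2/3$, then
\[
c=G(b)+a^d\le3b^d-\tfrac43b+\tfrac23\le\tfrac23,
\]
contrary to Lemma \ref{lem:trap}(a). So $b>2/3$. Hence $G(a)\le1-b<1/3$ and $a<\bar a$.

Let $n$ be regular. If $d\ge5$, then $r_n>3^{-1/4}>2/3$. If $d=3$, then $r_{n-1}>2/3$, because $n-1$ is either an exit or a regular index with $G(r_{n-1})>r_n>3^{-1/2}$. So $G(r_n)>8/27$ and $r_n>2/3$.

Finally let $d\ge7$. Only the exits need attention. With $a,b,c$ as above, either $n+2$ is regular and $c>0.83$, or $n+2\in J$ and $c\ge r_{n+3}-b^d$ by \eqref{eq:D}. Since $3b^d=b+c-a^d$, a lower bound $\beta\le0.83$ for the values at all exits gives $4b^d\ge2\beta-a^d$. Taking $\beta=2/3$ we get $b^d>2/9$, so $b>0.8$. Then $3a^d\le2-b$ gives $a^d<0.4$, and taking $\beta=0.8$ we get $b^d>0.3$.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

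The \emph{itinerary} of $z\in\K$ is the sequence $(\ell_n,\varepsilon_n)$, where $\varepsilon_n$ is the sign of $s_n$ and
\[
\ell_n=L\ \text{ if }n\notin J,\qquad \ell_n=S\ \text{ if }n\in J,\ r_n\le a_-,\qquad \ell_n=M\ \text{ if }n\in J,\ r_n\ge a_+.
\]
It is undefined if $a_-<r_n<a_+$ at some defect. This interval is where the map folds. We let $\Lambda_d$ be the set of points of $\K$ whose itinerary is defined and belongs to $\Sigma_d$.

The main step is to show that orbits avoid the fold. We prove this in a form that will also give the existence of orbits. Let $J\subset\Z$ contain no two consecutive integers. A \emph{configuration} is a sequence with $r_n\in[0,\bar a]$ for $n\in J$ and $r_n\in[2/3,1]$ for $n\notin J$ that satisfies \eqref{eq:L}, but not necessarily \eqref{eq:D}. By Lemma \ref{lem:apriori}, every point of $\K$ gives a configuration. If $0\in J$, then \eqref{eq:L} at $n=-1$ yields
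\begin{equation}\label{eq:Phi}
\Phi_0=\psi(r_0)+\tfrac13(r_{-1}+w_{-2})-r_1,\qquad \psi(t):=\tfrac43t-3t^d .
\end{equation}
For $d=3$ we shall use the tangent line of $G$ at $5/6$, that is,
\begin{equation}\label{eq:tangent}
\tfrac{21}{4}\,t\le G(t)+\tfrac{125}{36},\qquad t\ge0 .
\end{equation}

\begin{lemma}\label{lem:fold}
Consider a configuration with $0\in J$ and $a_-\le r_0\le a_+$. Then $\Phi_0>0$ in each of the following cases: $d=3$ and all gaps are at least $4$; $d=5$ and all gaps are at least $3$; $d=7$ and $w_{-2}\ge-(2/3)^7$; $d\ge9$.
\end{lemma}

\begin{proof}
By \eqref{eq:L} we have $G(r_{-1})\ge a_-+w_{-2}$ and $G(r_1)\le1$. Since $\psi$ is concave, $\psi(r_0)$ is at least the smaller of
\[
\psi(a_-)=a_-\Bigl(\frac43-\frac1d\Bigr)\qquad\text{and}\qquad\psi(a_+)=a_+\Bigl(\frac43-\frac9{4d}\Bigr).
\]
These two numbers increase with $d$, and so does $a_-$.

Let $d\ge5$. For $d=5$ we have $-2\notin J$ and $G(r_{-2})\ge\frac23-\frac49>0$, so $w_{-2}>3^{-5/4}$. For $d=9$ we have $\bar a<0.907$, so $\bar a^9<0.414$. We obtain the following bounds.
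\[
\begin{array}{c|ccccc}
d&a_->&\psi(r_0)>&w_{-2}>&r_{-1}>&r_1\le\\ \hline
5&0.508&0.549&0.253&0.88&0.915\\
7&0.602&0.697&-0.059&0.83&0.94\\
9&0.662&0.794&-0.414&0.898&0.954\\
\ge11&0.704&0.862&-0.445&0.895&1
\end{array}
\]
In every row \eqref{eq:Phi} gives $\Phi_0>0$.

Let $d=3$, so that $a_-=1/3$, $a_+=1/2$, $\bar a<0.702$ and $\bar a^3<0.346$. We have
\[
G(r_{-3})\ge r_{-2}-0.346,\qquad G(r_{-2})=r_{-1}+r_{-3}^3,\qquad G(r_{-1})\ge\tfrac13+r_{-2}^3 .
\]
Starting from the lower bound $2/3$, these give in succession
\begin{gather*}
r_{-2}>0.84;\qquad r_{-3}>0.74,\ \ r_{-1}>0.835;\qquad r_{-2}>0.89;\\
r_{-3}>0.755,\ \ r_{-1}>0.857;\qquad r_{-2}>0.899;\qquad r_{-1}>0.861 .
\end{gather*}
Thus $r_{-1}+w_{-2}>1.587$. Next, $r_1<0.852$, and $G(r_2)\le1+r_1^3$ gives $r_2<0.95$. So $G(r_1)<0.95-r_0^3$, and \eqref{eq:tangent} gives $r_1<0.8424-\frac4{21}r_0^3$. The concave function $\psi(t)+\frac4{21}t^3$ exceeds $0.3154$ at $1/3$ and at $1/2$. Therefore $\Phi_0>0.3154+0.529-0.8424>0$.
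\end{proof}

\begin{lemma}\label{lem:exist}
Every element of $\Sigma_d$ is the itinerary of a point of $\K$.
\end{lemma}

\begin{proof}
Given $(\ell_n,\varepsilon_n)\in\Sigma_d$, let $J=\{n\mid\ell_n\ne L\}$. Define an interval $I_n$ and a function $R_n$ on $\prod_j I_j$ by
\[
\begin{array}{c|ccc}
\ell_n&L&S&M\\ \hline
I_n&[2/3,1]&[0,a_-]&[a_+,\bar a]\\
R_n&r_{n+1}+w_{n-1}-G(r_n)&-\Phi_n&\Phi_n
\end{array}
\]
Let $\pi_n$ be the nearest point projection of $\R$ onto $I_n$. By the Schauder--Tychonoff theorem, the map $r\mapsto(\pi_n(r_n+R_n(r)))_{n\in\Z}$ has a fixed point $r$ in $\prod_jI_j$. To conclude that $R_n(r)=0$, it suffices to check that $R_n(r)\ge0$ if $r_n$ is the left endpoint of $I_n$, and $R_n(r)\le0$ if it is the right endpoint.

For $\ell_n=L$ we need $G(2/3)\le r_{n+1}+w_{n-1}\le2$. The upper bound is clear. At a regular index the sum is at least $(2/3)^d\ge G(2/3)$. At an exit it is at least $\frac23-\frac49\ge G(2/3)$ if $d\le5$, and at least $-\frac49>G(2/3)$ if $d\ge7$. Hence $r$ is a configuration.

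Now let $n\in J$. If $r_n=a_\pm$, then $\Phi_n>0$ by Lemma \ref{lem:fold}. The lemma applies for $d=7$ because a gap $2$ can only begin with $S$, and $a_-<2/3$. If $r_n=0$, then $G(r_{n-1})\le1$, so $r_{n-1}^d\le2/3$ and $\Phi_n\le0$. If $r_n=\bar a$, then $\Phi_n\le1-\frac13-\frac23=0$.

So \eqref{eq:L} and \eqref{eq:D} hold, and $s_n=\varepsilon_nr_n$ solves \eqref{eq:rec}. This solution is bounded and does not tend to $0$. It therefore belongs to $\K$, has no zero term, and has the required itinerary.
\end{proof}

We turn to uniqueness and hyperbolicity. Put $\nu=5/2$ for $d=3$, $\nu=4$ for $d=5,7$, and $\nu=6$ for $d\ge9$. A sequence $k_n\ge0$ is \emph{adapted} to an admissible sequence $(\ell_n)$ if
\[
k_n<\tfrac13\ \text{ when }\ell_n=S,\qquad k_n>\tfrac34\ \text{ when }\ell_n=M,\qquad 3k_n-2>\nu\ \text{ when }\ell_n=L,
\]
and moreover $k_n>2$ when $\ell_{n+1}=M$.

\begin{lemma}\label{lem:adapted}
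For $z\in\Lambda_d$, the sequence $\kappa(r_n)$ is adapted to the itinerary of $z$.
\end{lemma}

\begin{proof}
At the defects this follows from Lemma \ref{lem:fold}, which excludes $r_n=a_\pm$. Let $\ell_n=L$. If $d\ge7$, Lemma \ref{lem:apriori} gives $\kappa(r_n)>0.3\,d$, which suffices.

If $d=5$, then $r_n>0.759$ at regular indices, and $G(r_n)>0.759-\frac49$ at exits. So $r_n>0.8$ at exits. At regular indices we then get $G(r_n)>0.759^5$, and again $r_n>0.8$. Hence $\kappa(r_n)>2$.

If $d=3$, a regular index followed by $L$ has $G(r_n)>26/27$, so $r_n>0.84$. An exit has $G(r_n)>0.84-0.346$, so $r_n>0.74$. Hence every regular index has $G(r_n)>r_{n+1}+0.405$. This gives $r_n>0.71$, and $r_n>0.82$ if $\ell_{n+1}=M$. Thus $\kappa(r_n)>3/2$ in general, and $\kappa(r_n)>2$ before an $M$.
\end{proof}

Tangent vectors, and differences of two solutions of \eqref{eq:rec}, satisfy an equation
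\begin{equation}\label{eq:lin}
\delta_{n+1}+(3k_n-1)\delta_n+k_{n-1}\delta_{n-1}=0 .
\end{equation}
In the first case $k_n=\kappa(s_n)$. In the second, $k_n$ is the value of $\kappa$ at a point between the two $n$th terms.

\begin{lemma}\label{lem:linear}
Let $(k_n)$ be adapted to $(\ell_n)$ and let $\ell_{n_0}=L$. For $n\ge n_0$ define
\[
\theta_{n_0-1}=0,\qquad\mu_n=3k_n-1-\theta_{n-1},\qquad\theta_n=k_n/\mu_n .
\]
Then $|\mu_n|$ exceeds $\nu$, $1/3$ or $3/4$ according as $\ell_n$ is $L$, $S$ or $M$. There are $C>0$ and $\rho<1$, depending only on $d$, such that every product of $N$ consecutive numbers $|\theta_n|$, or of $N$ consecutive numbers $|\mu_n|^{-1}$, is at most $C\rho^N$. If $(\delta_n)$ solves \eqref{eq:lin} and $\eta_n=\delta_{n+1}+\mu_n\delta_n$, then
\begin{equation}\label{eq:triang}
\eta_{n_0}=-k_{n_0-1}\delta_{n_0-1},\qquad\eta_{n+1}=-\theta_n\eta_n,\qquad\delta_{n+1}=-\mu_n\delta_n+\eta_n .
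\end{equation}
\end{lemma}

\begin{proof}
We show by induction that $|\theta_n|\le1$. If $\ell_n=L$, then $\nu<3k_n-2\le\mu_n\le3k_n$. So $\frac13\le\theta_n\le\frac35$, and $\theta_n\le\frac12$ if $\ell_{n+1}=M$. If $\ell_n=S$, then $\ell_{n-1}=L$, so $\mu_n<-\frac13$ and $|\theta_n|<1$. If $\ell_n=M$, then $\mu_n\ge3k_n-\frac32>k_n>\frac34$ and $0<\theta_n<1$.

The bound for products of the $\theta_n$ follows, because of any two consecutive letters one is $L$. An admissible sequence is a concatenation of the blocks $L$, $SL^{m_S-1}$ and $ML^{m_M-1}$. Over these blocks the product of the $|\mu_n|$ is at least
\begin{equation}\label{eq:blocks}
\nu,\qquad\tfrac13\nu^{m_S-1},\qquad\tfrac34\nu^{m_M-1},
\end{equation}
respectively, and these numbers exceed $1$. Finally, \eqref{eq:triang} is a direct substitution.
\end{proof}

\begin{proof}[Proof of Theorem A]
The signs $\varepsilon_n$ are locally constant on $\K$. Hence $\Lambda_d$ is compact, and the itinerary is a continuous map $\Lambda_d\to\Sigma_d$ that carries $T_d$ to the shift. It is onto by Lemma \ref{lem:exist}. If two points have the same itinerary, the difference of their orbits is a bounded solution of \eqref{eq:lin} with adapted coefficients. By Lemma \ref{lem:linear},
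\begin{equation}\label{eq:series}
\delta_n=\sum_{j\ge0}\frac{(-1)^j\,\eta_{n+j}}{\mu_n\cdots\mu_{n+j}},
\end{equation}
so $\delta_n=O(\rho^{n-n_0})$. Letting $n_0\to-\infty$ we get $\delta_n=0$. Thus the itinerary is a conjugacy. The two-cycle corresponds to $\ell_n\equiv L$.

Since $s_0\ne0$ on $\Lambda_d$, the map $T_d$ is a diffeomorphism near $\Lambda_d$. Along an orbit in $\Lambda_d$ take $k_n=\kappa(r_n)$, and let $n_0\to-\infty$ along a subsequence. We obtain $\mu_n,\theta_n$ for all $n\in\Z$, with the bounds of Lemma \ref{lem:linear}. The $\mu_n$ are bounded, so the coordinates $(\delta_n,\eta_n)$ on the tangent planes are uniformly equivalent to $(\delta_n,\delta_{n+1})$. By \eqref{eq:triang}, the lines $\{\eta_n=0\}$ are invariant and uniformly expanded, and the lines \eqref{eq:series} are invariant and uniformly contracted. So $\Lambda_d$ is hyperbolic.

The inequalities in Lemma \ref{lem:adapted} are strict. Hence there is a compact neighbourhood $\mathcal N$ of $\Lambda_d$, with $0\notin\mathcal N$, such that every forward or full orbit in $\mathcal N$ has an admissible itinerary, defined by the same rules, to which $\kappa(r_n)$ is adapted. A full orbit in $\mathcal N$ lies in $\K$, and so in $\Lambda_d$. Thus $\Lambda_d$ is locally maximal.

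We now use two standard facts about locally maximal hyperbolic sets \cite{HPPS70,KH95}. An orbit that converges to the set eventually lies on the local stable manifold of one of its points, and these manifolds depend continuously on the point. The itineraries that end in $LLL\dots$ are dense in $\Sigma_d$ and correspond to points of $W^s$. Together with Theorem \ref{thm:FGJ}(a), this gives
\begin{equation}\label{eq:incl}
\Lambda_d\subset W^s(\Lambda_d)\subset\ol{W^s}\subset\partial\A .\qedhere
\end{equation}
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

By Lemma \ref{lem:fold} and \eqref{eq:D} we already know that $\K=\Lambda_d$ for $d\ge9$. For $d=3,5$ we know that every point of $\K$ with no gap smaller than $m_S=m_M$ belongs to $\Lambda_d$. It remains to study the short gaps in these two degrees.

\begin{lemma}\label{lem:three}
If $d=3$, then $\K=\Lambda_3$.
\end{lemma}

\begin{proof}
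Let $z\in\K$. If $-2,0\in J$, then $r_{-1}<0.852$, and \eqref{eq:Phi} gives $r_1\le\max\psi+r_{-1}/3<0.343+0.284$. This contradicts Lemma \ref{lem:apriori}. So there is no gap $2$.

Suppose that $-3,0\in J$, and write $(r_{-2},\dots,r_2)=(b',c',a,b,c)$. Then $G(b')\le c'$ and $G(c')=a+b'^3$. By \eqref{eq:tangent},
\[
b'^3\le\tfrac13(b'+c')\le0.3969\,c'+0.2205,\qquad 5.25\,c'\le a+b'^3+3.4723 .
\]
It follows that
\[
c'\le0.2061\,a+0.761,\qquad b'^3\le0.082\,a+0.5226 .
\]
By \eqref{eq:Phi} and \eqref{eq:max},
\[
b=\psi(a)+\tfrac13(c'+b'^3)\le1.4294\,a-3a^3+0.4279<0.808 .
\]
Since $G'\ge3$ on $[2/3,1]$, we have $G(b)\le G(0.808)-3(0.808-b)\le3b-1.649$. Hence
\[
c=G(b)+a^3\le4a-8a^3+c'+b'^3-1.649 .
\]
Using \eqref{eq:max} twice more, we get
\[
c\le4.2881\,a-8a^3-0.3654<0.844,\qquad c-c'\le4.082\,a-8a^3-1.1264<-0.004 .
\]
The index $2$ is regular, and $G(c)<G(0.844)<\frac23+\frac8{27}$. So $r_3<2/3$, and $3\in J$. Thus a gap $3$ is always followed by another gap $3$, and the value at the regular index inside the gap drops by at least $0.004$ each time. This is impossible.
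\end{proof}

In degree $5$ the gap $2$ does occur. The periodic sequence $a,b,-a,-b,\dots$ solves \eqref{eq:rec} if and only if $a=2a^d+b^d$ and $b=2b^d-a^d$. For $a\ne0$ and $t=b/a$ this means that
\begin{equation}\label{eq:four}
t^{d+1}-2t^d+2t+1=0,\qquad a^{d-1}(2+t^d)=1 .
\end{equation}
For $d=5$ the polynomial is $(t^2-t-1)^2(t^2+1)$. So the only solution with $a,b>0$ is the cycle $Q$ of \eqref{eq:Q}. We have $5a_*^4=g^{-2}$, $5b_*^4=g^2$, $a_*\approx0.526$ and $b_*\approx0.851$.

Let $d=5$. For $a\in[0,1]$, let $\beta(a)>2/3$ be the solution of $G(\beta)=a-a^5$, and put
\[
\varphi(a)=\beta(a)^5-G(a)-\beta(a)=\tfrac13\bigl(4a-10a^5-2\beta(a)\bigr).
\]
The zeros of $\varphi$ give periodic sequences as above, and $\varphi$ is negative at $0$ and at $1$. So $\varphi<0$ except at $a_*$, where $\varphi=\varphi'=0$. Implicit differentiation gives $-0.5<\beta''(a_*)<0$, whence $3\varphi''(a_*)=-200a_*^3-2\beta''(a_*)<0$.

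Consider the open set
\[
V=\{z\mid \pm(s_0,s_1,s_2)=(a',b',-a)\ \text{ with }\ a'>0,\ b'>2/3,\ 0<a<0.7\}.
\]
It contains two points of $Q$.

\begin{lemma}\label{lem:five}
Let $d=5$.
\begin{itemize}
\item[(a)] Every orbit in $\K\setminus\Lambda_5$ meets $V$.
\item[(b)] We have $T_5^2(V)\subset V\cup\A$.
\item[(c)] Let $z\in V\setminus\A$ and $a_j=|s_{2j}|$. Then $z\in W^s(Q)$, and $(a_j)$ is eventually monotone. Moreover, for $j\ge1$, $a_j<a_*$ implies $a_{j-1}<a_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $(s_0,\dots,s_4)=(a',b',-a,-b,c)$ with $a',b',a>0$. Then
\begin{equation}\label{eq:gap2}
G(b')=a-a'^5,\qquad b=b'^5-G(a),\qquad c=G(b)+a^5 .
\end{equation}
The tangent line of $G$ at $0.86$ gives $b'\le0.139\,a+0.784$. Hence
\[
b\le\psi(a)+\tfrac13b'\le1.38\,a-3a^5+0.262<0.871 .
\]
If $b>2/3$, then $G(b)\le b-0.238$, because $G'\ge1$ on $[2/3,1]$. In that case
\[
c\le1.38\,a-2a^5+0.024<0.7 .
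\]
An orbit in $\K\setminus\Lambda_5$ has a gap $2$, so this estimate and Lemma \ref{lem:apriori} prove (a).

If $z\in V$, then $G(a)<0$ and so $b>0$. If $b\le2/3$, then $|c|\le2/3$. In this case, and also if $c\le0$, Lemma \ref{lem:trap} gives $z\in\A$. Otherwise $T_5^2(z)\in V$. This proves (b).

In (c), all the even forward iterates lie in $V$. Put $b_j=|s_{2j+1}|$, and suppose that $a_j\le a_{j-1}$. The three equations \eqref{eq:gap2} give in turn
\[
b_{j-1}\le\beta(a_j),\qquad b_j\le\beta(a_j)+\varphi(a_j)\le\beta(a_j),\qquad a_{j+1}\le a_j .
\]
So $(a_j)$ is eventually monotone, and its limit is a zero of $\varphi$. Hence $a_j\to a_*$ and $b_j\to b_*$. If $a_j\le a_{j-1}$ and $a_j<a_*$, the sequence could not converge to $a_*$.
\end{proof}

\begin{lemma}\label{lem:parabolic}
Let $d=5$. Both multipliers of $Q$ are $1$. The set $W^s(Q)$ has measure zero and is contained in $\partial\A$.
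\end{lemma}

\begin{proof}
Put $\xi_j=a_j-a_*$. Near the points of $Q\cap V$ the pair $(\xi_0,\xi_1)$ is a system of local coordinates, and \eqref{eq:gap2} takes the form $\xi_{j+1}=h(\xi_{j-1},\xi_j)$ with $h=h(u,v)$ analytic. We have $h_u(0,0)=-25a_*^4b_*^4=-1$. Also $h(v,v)-v=G(\beta+\varphi)-G(\beta)$, with $\beta$ and $\varphi$ evaluated at $a_*+v$. So, for some $\gamma>0$,
\[
h(u,v)=2v-u+O(u^2+v^2),\qquad h(v,v)=v-\gamma v^2+O(v^3).
\]
This gives the multipliers. The points with $\xi_1<\xi_0<0$ lie in $\A$ by Lemma \ref{lem:five}(c), so $Q\subset\partial\A$.

Consider an orbit in $W^s(Q)\setminus Q$. For large $j$, the numbers $\xi_j$ are non-zero and tend monotonically to $0$. Put $D_j=\xi_{j+1}-\xi_j$. For each fixed $N$ we have $\xi_{j+N}-\xi_j=ND_j+O(\xi_j^2)$, and the left side has modulus at most $|\xi_j|$. Hence $D_j=o(\xi_j)$. It follows that
\[
D_j=(1+O(\xi_j))D_{j-1}-(\gamma+o(1))\xi_j^2=D_{j-1}-(\gamma+o(1))\xi_j^2 .
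\]
So $D_j$ eventually decreases to $0$, and therefore $D_j>0$ and $\xi_j<0$. Thus, for every $\tau>0$, the pair $(\xi_{j-1},\xi_j)$ eventually stays in the interior of the convex set
\[
\Delta=\{(u,v)\mid-\tau<v<0,\ \ 0\le v-u\le\tau|v|\}.
\]
The function $\chi=h_u+h_v-1$ satisfies $\chi(v,v)=-2\gamma v+O(v^2)$. We fix $\tau$ so small that $\chi>0$ and $h_u<0$ on $\Delta$, and that $\Delta$ corresponds to points of $V$.

Let $W$ be the set of pairs $(\xi_0,\xi_1)$ whose orbit stays in the interior of $\Delta$ and tends to $(0,0)$. We claim that if $(\xi_0,\xi_1)\in W$, $(\xi_0,\wt\xi_1)\in\Delta$ and $\wt\xi_1<\xi_1$, then $(\xi_0,\wt\xi_1)$ lies in $\A$. If not, its orbit $(\wt\xi_j)$ tends to $0$ by Lemma \ref{lem:five}(c). Put $\delta_j=\xi_j-\wt\xi_j$. Suppose that $(\wt\xi_{j-1},\wt\xi_j)\in\Delta$ and $\delta_j>\delta_{j-1}\ge0$, as is the case for $j=1$. Evaluating $\chi$ and $h_u$ at an intermediate point, we get
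\[
\delta_{j+1}-\delta_j=\chi\,\delta_j-h_u\,(\delta_j-\delta_{j-1})>0 .
\]
So $\wt\xi_{j+1}<\xi_{j+1}<0$, and by Lemma \ref{lem:five}(c),
\[
0<\wt\xi_{j+1}-\wt\xi_j<\xi_{j+1}-\xi_j<\tau|\wt\xi_{j+1}| .
\]
Hence $(\wt\xi_j,\wt\xi_{j+1})\in\Delta$. By induction $(\delta_j)$ is increasing, which contradicts $\delta_j\to0$.

By the claim, $W\subset\partial\A$, and the Borel set $W$ meets each line $\{\xi_0=\text{const}\}$ at most once. So $W$ has measure zero. Every orbit in $W^s(Q)\setminus Q$ enters $W$, up to the symmetry $z\mapsto-z$. Finally, preimages of null sets are null, since $T_d$ is a local diffeomorphism off a line.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $z\notin\A\cup\E$. By Lemma \ref{lem:bounded}(a), and because $\A$ is open, the $\omega$-limit set $\omega(z)$ is a compact invariant subset of $\K$. If $\omega(z)\subset\Lambda_d$, then $z\in W^s(\Lambda_d)$. Otherwise $d=5$ and $\omega(z)$ meets the open set $V$, so $z\in W^s(Q)$ by Lemma \ref{lem:five}. With \eqref{eq:incl} and Lemma \ref{lem:parabolic} we obtain
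\[
\partial\A\subset\R^2\setminus(\A\cup\E)\subset W^s(\Lambda_d)\cup W^s(Q)\subset\partial\A .
\]
This proves (a). The first assertion of (c) follows at once. The second follows from it, by the Poincar\'e recurrence theorem and the variational principle.

For (b), it suffices to show that the set $X$ of points whose forward orbit stays in $\mathcal N$ and which have $\ell_1=L$ is null. Fix $s_0$. Take two points of $X$ with this value of $s_0$ and the same $\varepsilon_1$, and suppose that their sequences $\ell_1\ell_2\dots$ share the first $j$ blocks, of total length $N$. Apply Lemma \ref{lem:linear} to their difference, with $n_0=1$. Since $\delta_0=0$, all the $\eta_n$ vanish, and so $|\delta_1|\le C'|\mu_1\cdots\mu_N|^{-1}$ for a constant $C'$. By \eqref{eq:blocks}, the slice of $X$ is covered by sets whose diameters add up to at most $2C'\Theta^j$, where
\[
\Theta=\nu^{-1}+3\nu^{1-m_S}+\tfrac43\nu^{1-m_M}.
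\]
We have $\Theta<0.68$ for $d=3$, $\Theta<0.53$ for $d=5$, and $\Theta=8/9$ for $d\ge9$. So every slice is null, and Fubini's theorem finishes the proof.
\end{proof}

\begin{corollary}\label{cor:periods}
For odd $d\ge5$, every integer $n\ge2$ is the least period of a point of $\partial\A$. For $d=3$, the least periods in $\partial\A$ are exactly the positive integers other than $1,3,4,6$.
\end{corollary}

\begin{proof}
A sequence of letters with least period $n$ gives points of least period $n$ or $2n$, according as the number of letters $L$ in a period is even or odd. The word $L$ gives period $2$. The words $SL^{n-1}$ give every odd $n\ge m_S$, and the words with one $S$ and one $M$ give every even $n\ge m_S+m_M$. Period $4$ is given by $Q$ for $d=5$ and by $SL$ for $d\ge7$. For $d=3$, the sequences of letters with least period at most $6$ give only the periods $2,8,5,12$.
\end{proof}

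We close this section by showing that, for $d=7$, neither $\Sigma_7$ nor $\Sigma_9$ is the set of itineraries of $\K$.

\begin{proposition}\label{prop:seven}
Let $d=7$. Then $\K$ contains a four-cycle with letters $\dots MLML\dots$, but no point of $\K$ has $J=\{-2,0\}$ and $r_{-2}\ge a_+$.
\end{proposition}

\begin{proof}
The polynomial in \eqref{eq:four} has a root $t\in(1,1.3)$, and for this root $\kappa(a)=7/(2+t^7)>3/4$. This gives the cycle.

Suppose that $J=\{-2,0\}$, write $(r_{-2},\dots,r_2)=(a',b',a,b,c)$, and assume that $a'\ge a_+>0.689$. For $n\le-3$ we have $r_n>0.83$ and $3r_n^7=r_n+r_{n+1}+r_{n-1}^7$. Hence $m:=\inf_{n\le-4}r_n^7\ge0.83$ and $3r_{-3}^7>2.349$. So $r_n>0.965$ for all $n\le-3$, and then $m\ge0.965$. Since $b'<0.94$, formula \eqref{eq:Phi} at the defect $-2$ gives $\psi(a')<0.297$. As $\psi$ decreases on $[a_+,1]$, we get $a'>0.829$ and $a'^7>0.269$.

Now $G(b')<a-0.269$, and the tangent line of $G$ at $0.88$ gives $b'\le0.1143\,a+0.81$. By \eqref{eq:Phi},
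\[
b\le1.3715\,a-3a^7+0.1804<0.927 .
\]
Since $b>0.8$, this implies $G(b)\le b-0.089$. So $c=G(b)+a^7\le1.3715\,a-2a^7+0.0914<0.9$. But $G(c)>r_3>0.83$ gives $c>0.92$, a contradiction.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

Only $d=7$ needs a new argument. In that degree we do not know all of $\K$, but we can determine the part of it that is joined to the origin inside $\B$. Let $d=7$, and let $\C$ be the connected component of $\B$ that contains the origin. It is invariant under $T_7$, $T_7^{-1}$ and $z\mapsto-z$. Define
\[
U=\{z\in\B\mid s_{-1}<0,\ s_0\ge2/3\},\qquad U_1=\{z\in U\mid s_{-2}\ge0\}.
\]
Both sets are closed, by Lemma \ref{lem:bounded}(c).

\begin{lemma}\label{lem:edge}
If $z\in U$ and $s_0=2/3$, then $s_{-2}<0$ and $-T_7^{-2}(z)\in U_1$.
\end{lemma}

\begin{proof}
Put $e=-s_{-1}>0$. We have $s_1=e^7-G(2/3)>e^7+0.491$, and $G(s_1)\le1$ gives $s_1<0.94$. So $e<0.892$ and $G(e)<0.456$. Hence $s_{-2}^7=G(e)-\frac23<-0.21$, and $a:=-s_{-2}>0.8$.

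Next, $s_{-3}^7=e+G(a)$ is at most $1$. So $a<0.94$ and $G(e)=\frac23-a^7>0$, which gives $e>0.83$. Thus $s_{-3}^7>0.83+G(0.8)>0.659$ and $s_{-3}>0.94$. Finally, $s_{-4}^7=a-G(s_{-3})<0$.
\end{proof}

\begin{lemma}\label{lem:component}
We have $\C\cap\K\subset\Lambda_7$.
\end{lemma}

\begin{proof}
Let $z\in U_1$. Then $s_0>2/3$ by Lemma \ref{lem:edge}. Also $s_{-2}>0$, since $s_{-2}=0$ would give $G(-s_{-1})=s_0>0$ and $|s_{-1}|>0.83$, contrary to Lemma \ref{lem:bounded}(c). So $U_1$ is open and closed in $\B$. It does not contain the origin, hence $\C\cap U_1=\emptyset$. By Lemma \ref{lem:edge} and the invariance of $\C$, no point of $\C\cap U$ has $s_0=2/3$. So $\C\cap U$ is open and closed in $\C$, and therefore it is empty.

Thus, along an orbit in $\C\cap\K$, we have $r_n<2/3$ whenever $n-1\notin J$. There are no regular indices, and $r_n<2/3<a_+$ at every defect. Lemma \ref{lem:fold} then gives $r_n<a_-$ at every defect. The letters are $\dots SLSL\dots$, which is an admissible sequence.
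\end{proof}

\begin{proof}[Proof of Theorem C]
If $d\ne5,7$, then $\partial\A=W^s(\Lambda_d)=\ol{W^s}$ by Theorem B and \eqref{eq:incl}.

Let $d=5$. By Lemma \ref{lem:five}, the open set $V$ is contained in $\A\cup W^s(Q)$, so it is disjoint from $\ol{W^s}$. Since $\ol{W^s}$ is invariant and every orbit in $W^s(Q)$ meets $V$, the sets $\ol{W^s}$ and $W^s(Q)$ are disjoint. Theorem B and \eqref{eq:incl} give the assertion.

Let $d=7$. Take $z_0\in\partial\A$ and a point $z_1\in\A$ as close to $z_0$ as we wish. Let $z$ be the first point outside $\A$ on the segment from $z_1$ to $z_0$, and put $\Gamma=[z_1,z]$. As $\Gamma\subset\ol\A$ is disjoint from $\E$, the continua $T_7^n(\Gamma)$, $n\ge0$, are uniformly bounded by Lemma \ref{lem:bounded}(a).

Let $\zeta\in\omega(z)\subset\K$. Choose $n_i\to\infty$ such that $T_7^{n_i}(z)\to\zeta$ and the sets $T_7^{n_i}(\Gamma)$ converge in the Hausdorff metric. The limit is a continuum that contains $\zeta$ and the origin, and all its points have bounded full orbits. So $\zeta\in\C\cap\K\subset\Lambda_7$. Thus $z\in W^s(\Lambda_7)\subset\ol{W^s}$. Since $z$ is arbitrarily close to $z_0$, we conclude that $\partial\A\subset\ol{W^s}$. The opposite inclusion is in \eqref{eq:incl}.
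\end{proof}

\end{document}
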